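\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\non}{\mathtt{non}}
\newcommand{\cov}{\mathtt{cov}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[lemma]{Definition}
\title{Duality mended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a projective $\sigma$-ideal. If ZFC proves $\fc\leq\cov(I)^{+n}$, then ZFC proves $\non(I)\leq\aleph_{n+2}$. The bound is optimal for every $n$, and no large cardinals are needed. More generally, an inequality between the covering numbers of two projective ideals is provable exactly when a suitable dual inequality is.
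\end{abstract}

\maketitle

\section{Introduction}

A provable inequality $\cov(J)\leq\cov(I)$ between the covering numbers of two definable ideals usually comes with a provable inequality $\non(I)\leq\non(J)$. Zapletal \cite{Z1} turned an instance of this experience into a theorem: for a projective ideal $I$, a proof of $\cov(I)=\fc$ from large cardinals yields a proof of $\non(I)<\aleph_4$. He also showed that the bound cannot be lower than $\aleph_2$.

Shelah and Zapletal \cite{SZ} reached $\aleph_2$, and extended the theorem to a particular sequence of invariants $\fc=\hm_1\geq\hm_2\geq\dots$ satisfying $\fc\leq\hm_{n+1}^{+n}$. They showed that a proof of $\cov(I)\geq\hm_{n+1}$ yields a proof of $\non(I)\leq\aleph_{n+2}$. Their theory is ZFC for analytic ideals, and ZFC with infinitely many Woodin cardinals for projective ones. These results, like the further duality theorems in \cite{Z2}, depend on a definable proper forcing attached to the invariant in question.

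We show that only the distance between $\cov(I)$ and the continuum matters, and that the large cardinals can be dropped. Throughout, $T$ is any one of the following theories:
\begin{itemize}
\item ZFC;
\item ZFC with any set of sentences of second order arithmetic, such as projective determinacy;
\item ZFC+LC, where LC is the scheme ``there are at least $m$ Woodin cardinals'', $m=1,2,\dots$
\end{itemize}

\begin{theorem}\label{main}
Let $I$ be a projective ideal and $n$ a natural number. If $T\vdash\fc\leq\cov(I)^{+n}$, then $T\vdash\non(I)\leq\aleph_{n+2}$.
\end{theorem}

A \emph{projective ideal} $I$ is given by two parameter-free formulas of second order arithmetic. One defines a set of reals called codes, and the other assigns a set $I_y\subset\R$ to each code $y$. The ideal is $\sigma$-generated by the sets $I_y$. We assume that $T$ proves $\bigcup I=\R\notin I$. These are the lightface ideals considered in \cite{Z1} and \cite{SZ}.

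None of the bounds can be lowered.

\begin{example}\label{ex}
For every $n$ there is an ideal $I_n$, generated by the sections of a Borel set, such that $\mathrm{ZFC}\vdash\fc\leq\cov(I_n)^{+n}$. In a suitable forcing extension, $\non(I_n)=\aleph_{n+2}$ for all $n$.
\end{example}

Questions 0.4 and 0.5 of \cite{Z1} ask for a reversible form of the duality theorem and for versions with other invariants in place of $\fc$. Our argument gives both, for all covering numbers. Let $\non_\mu(I)$ be the least size of a set of reals which cannot be covered by $\mu$ sets in $I$, or $\infty$ if there is no such set. Thus $\non(I)=\non_{\aleph_0}(I)\leq\non_\mu(I)$ for infinite $\mu$. For an uncountable cardinal $\kappa$ let $\kappa^*$ be the cofinality of $\langle[\kappa]^{\aleph_0},\subset\rangle$, and let $\infty^*=\infty$. Recall that $\kappa^*=\kappa$ for $\kappa<\aleph_\omega$.

\begin{theorem}\label{general}
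For projective ideals $I$ and $J$ the following are equivalent:
\begin{enumerate}
\item $T\vdash\cov(J)\leq\cov(I)$;
\item $T\vdash$ ``$\non_\mu(I)\leq\non_\mu(J)^*$ for every uncountable cardinal $\mu$''.
\end{enumerate}
\end{theorem}

Absolute bounds persist when the distance to the continuum is only known to be finite, or countable.

\begin{theorem}\label{far}
Let $I$ be a projective ideal.
\begin{enumerate}
\item If $T\vdash\fc<\cov(I)^{+\omega}$, then $T\vdash\non(I)\leq\aleph_\omega^*$.
\item If $T\vdash\fc<\cov(I)^{+\omega_1}$, then $T\vdash\non(I)<\aleph_{\omega_4}$.
\end{enumerate}
\end{theorem}

The first bound is attained in the model of Example~\ref{ex}. In the special case $\cov(I)\geq\min_n\hm_n$, Shelah and Zapletal \cite[Theorem 1.3]{SZ} obtained the bound $\aleph_{\omega_2+1}$. A separate argument lowers this as well. As in their paper, an ideal is \emph{analytic} if it is generated by the sections of a $\Sigma^1_1$ set.

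\begin{theorem}\label{hm}
Let $I$ be an analytic ideal. If $\mathrm{ZFC}\vdash\cov(I)\geq\min_n\hm_n$, then $\mathrm{ZFC}\vdash\non(I)\leq\aleph_{\omega+1}$.
\end{theorem}

We leave two problems open.

\begin{question}
Does Theorem~\ref{far}(1) hold with $\aleph_{\omega+1}$ in place of $\aleph_\omega^*$?
\end{question}

The two cardinals are equal unless there are inner models with large cardinals.

\begin{question}
Do Theorems~\ref{main} and~\ref{general} hold for every large cardinal axiom in place of LC?
\end{question}

Our proof passes to an inner model which must again satisfy the axiom. For this reason we treat only the scheme LC, which is weaker than the axioms used in \cite{Z1} and \cite{SZ}.

For unexplained notation see \cite{J}. Reals are subsets of $\omega$, and $\mu^{+\alpha}$ is the $\alpha$-th cardinal successor of $\mu$. For sets of ordinals $B$ and $a$ we write
\[B_a=\{\operatorname{otp}(a\cap\beta):\beta\in B\cap a\}\]
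for the image of $B\cap a$ under the transitive collapse of $a$. Section 1 contains the proofs of the theorems, and Section 2 the construction of the example.

\section{The theorems}

Assuming that $\non(I)$ is large, we build an inner model in which $\cov(I)$ is small and the continuum is large. We need inner models whose reals can be located from countable pieces of information, and a small supply of such pieces.

The condensation argument used here goes back to G\"odel, and its combination with stationary families of countable sets is familiar from Shelah's work on strong covering \cite[Chapter VII]{S1}. Making a covering number small by a short chain of covering steps is a standard device in forcing; the submodel method of \cite{GKMS} is a close relative.

\subsection{The inner models}

\begin{definition}\label{operator}
Let $\kappa$ be an uncountable cardinal. A \emph{condensing operator} on $\kappa$ assigns to every $B\subset\kappa$ an inner model $M(B)$ of ZFC containing $B$, so that
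\begin{enumerate}
\item if $B$ is a bounded subset of $\omega_1$, then $|\R\cap M(B)|\leq\aleph_1$;
\item for every $B\subset\kappa$ and every real $x\in M(B)$, the set $\{a\in[\kappa]^{\aleph_0}:x\in M(B_a)\}$ contains a club.
\end{enumerate}
\end{definition}

The operator may be defined from an arbitrary set parameter. This is why projective correctness requires no large cardinals.

\begin{lemma}\label{skolem}
On every uncountable $\kappa$ there is a condensing operator such that all formulas of second order arithmetic are absolute between $V$ and each $M(B)$.
\end{lemma}

\begin{proof}
By the axiom of choice, fix finitary Skolem functions $g_e$, $e\in\omega$, on $\R$ for the structure $\langle\omega,\R,+,\cdot,\in\rangle$. Put
\[P=\{\langle e,k,\vec z\rangle:k\in g_e(\vec z)\}\subset\omega\times\omega\times\R^{<\omega},\]
and let $M(B)=L[B,P]$, with $B$ and $P$ used as predicates. If $\vec z\in M(B)$, then $g_e(\vec z)=\{k:\langle e,k,\vec z\rangle\in P\}$ belongs to $M(B)$. So the reals of $M(B)$ form an elementary submodel of second order arithmetic.

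Let $x\in M(B)$ be a real, and take a limit ordinal $\beta>\kappa$ with $x\in L_\beta[B,P]$. Let $N$ be a countable elementary submodel of $L_\beta[B,P]$, in the language with both predicates, such that $x,\kappa\in N$. Put $a=N\cap\kappa$, and let $\pi:N\to\bar N$ be the transitive collapse.

The map $\pi$ sends $B\cap N$ onto $B_a$. Both $\pi$ and $\pi^{-1}$ fix all reals and all elements of $\omega\times\omega\times\R^{<\omega}$ in their domains, so $\pi$ sends $P\cap N$ onto $P\cap\bar N$. By condensation for relative constructibility, $\bar N=L_{\bar\beta}[B_a,P]$ for a countable ordinal $\bar\beta$. Hence
\[x=\pi(x)\in L_{\omega_1}[B_a,P]\subset M(B_a).\]
The sets $a$ arising in this way contain a club, which gives (2).

If $B\subset\gamma<\omega_1$, choose $N$ with $\gamma\subset N$. Then $B_a=B$, so $x\in L_{\omega_1}[B,P]$. This set has size $\aleph_1$, which gives (1).
\end{proof}

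The next fact is needed only when $T$ is ZFC+LC. It summarizes standard properties of the minimal model with $m$ Woodin cardinals built over a set of ordinals; see \cite{St} and \cite{MSW}.

\begin{fact}\label{mice}
Let $m\geq1$, and suppose that there are $m+2$ Woodin cardinals. Then the mouse $M_m^\#(B)$ exists for every $B\subset\fc$, and it is countable if $B$ is bounded in $\omega_1$. The associated inner model $M_m(B)$ has the same reals as $M_m^\#(B)$, contains $B$, satisfies ZFC+``there are $m$ Woodin cardinals'', and is $\Sigma^1_m$-correct. If $\pi$ is the transitive collapse of a countable elementary submodel of a large $H_\theta$ containing $B$, then $\pi(M_m^\#(B))=M_m^\#(\pi(B))$.
\end{fact}

If $B\subset\kappa$ and $N$ is the submodel, then $\pi(B)=B_{N\cap\kappa}$. So under this hypothesis $B\mapsto M_m(B)$ is a condensing operator on every uncountable $\kappa\leq\fc$.

\subsection{The combinatorics of countable sets}

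\begin{fact}[Shelah \cite{S2}]\label{stationary}
For every uncountable cardinal $\kappa$ there is a stationary set $S\subset[\kappa]^{\aleph_0}$ of size $\kappa^*$.
\end{fact}

Theorem~\ref{main} uses only the case $\kappa<\aleph_\omega$, which goes back to \cite{BT} and is a short induction. For $\omega_1$ take the infinite countable ordinals. Given a stationary subset of $[\omega_n]^{\aleph_0}$ of size $\aleph_n$, copy it to $[\gamma]^{\aleph_0}$ for each $\gamma\in[\omega_n,\omega_{n+1})$. The union of the copies has size $\aleph_{n+1}$. It is stationary, because every function $[\omega_{n+1}]^{<\omega}\to\omega_{n+1}$ has a closure point $\gamma$ in this interval.

\begin{fact}[Shelah \cite{S1}; see also \cite{AbM}]\label{four}
$\aleph_\alpha^*<\aleph_{\omega_4}$ for every countable ordinal $\alpha>0$.
\end{fact}

Every countable subset of $\aleph_{\omega_1}$ is bounded, and $\aleph_{\omega_4}$ has cofinality greater than $\omega_1$. Therefore $\aleph_{\omega_1}^*<\aleph_{\omega_4}$ as well.

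\subsection{The proofs of Theorems \ref{main}, \ref{general} and \ref{far}}

All three theorems come from the following construction.

\begin{lemma}\label{key}
Let $\aleph_1\leq\mu\leq\kappa$ be cardinals and let $M$ be a condensing operator on $\kappa$. Suppose that $\non_\mu(I)>\kappa^*$. Then for every $\kappa$-sequence $\vec x$ of reals there is $B\subset\kappa$ such that $M(B)$ contains both $\vec x$ and a sequence $\langle y_\eta:\eta<\mu\rangle$ of codes with
\[\R\cap M(B)\subset\bigcup_{\eta<\mu}I_{y_\eta}.\]
\end{lemma}

\begin{proof}
Fix a stationary set $S\subset[\kappa]^{\aleph_0}$ of size $\kappa^*$ and a constructible injection $p:\omega_1\times\kappa\to\kappa$. Represent a sequence of reals $\langle z_\eta:\eta<\nu\rangle$, $\nu\leq\kappa$, by the set $\{\omega\cdot\eta+k:\eta<\nu,\ k\in z_\eta\}\subset\kappa$. We define sets $D_\delta\subset\kappa$ by recursion on $\delta<\omega_1$, writing
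\[B^\delta=\{p(\xi,\beta):\xi<\delta,\ \beta\in D_\xi\}\qquad(\delta\leq\omega_1).\]

Let $D_0$ represent $\vec x$. At a stage $0<\delta<\omega_1$ the set $B^\delta$ is known, and we put
\[X_\delta=\bigcup_{a\in S}\R\cap M\bigl((B^\delta)_a\bigr).\]
Each $(B^\delta)_a$ is a bounded subset of $\omega_1$, so $|X_\delta|\leq\kappa^*\cdot\aleph_1=\kappa^*$. By the assumption on $I$, there is a sequence of codes $\langle y^\delta_\eta:\eta<\mu\rangle$ such that $X_\delta\subset\bigcup_{\eta<\mu}I_{y^\delta_\eta}$. Let $D_\delta$ represent this sequence.

Put $B=B^{\omega_1}$. From $B$ the model $M(B)$ recovers $\vec x$ and the whole array $\langle y^\delta_\eta:0<\delta<\omega_1,\ \eta<\mu\rangle$. A constructible bijection rearranges the array into a $\mu$-sequence. It remains to show that every real $x\in M(B)$ belongs to some $X_\delta$.

Each of the following conditions holds for club many $a\in[\kappa]^{\aleph_0}$:
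\begin{itemize}
\item $x\in M(B_a)$;
\item $a\cap\omega_1$ is a nonzero ordinal;
\item whenever $p(\xi,\beta)\in a$, also $\xi\in a$.
\end{itemize}
Choose $a\in S$ satisfying all three, and let $\delta=a\cap\omega_1$. Every element of $B\cap a$ has the form $p(\xi,\beta)$ with $\xi<\delta$, so $B\cap a=B^\delta\cap a$. Thus $B_a=(B^\delta)_a$, and $x\in X_\delta$.
\end{proof}

The next statement is a scheme. The inner model in it is a class defined from set parameters.

\begin{lemma}\label{model}
Let $I,J$ be projective ideals and let $\varphi$ be a theorem of $T$. Then $T$ proves the following. Suppose that $\aleph_1\leq\mu\leq\kappa$, that $\non_\mu(I)>\kappa^*$, and that $X\subset\R$ has size $\kappa$. Then there is an inner model $W$ containing $X$ such that the formulas defining $I$ and $J$ are absolute for $W$, and
\[W\models\varphi\ \land\ \cov(I)\leq\mu\ \land\ \fc\geq\kappa.\]
\end{lemma}

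\begin{proof}
If $T$ is ZFC or an extension of it by sentences of second order arithmetic, use the operator from Lemma~\ref{skolem}. Its values satisfy every axiom of $T$.

If $T$ is ZFC+LC, the proofs of $\varphi$ and of the standing assumptions on $I,J$ use only finitely many Woodin cardinals. Choose $m$ greater than their number and so large that the formulas defining $I,J$ are $\Sigma^1_m$. Use the operator from Fact~\ref{mice}.

In either case apply Lemma~\ref{key} to a one-to-one enumeration of $X$, and put $W=M(B)$. The enumeration shows that $W\models\fc\geq\kappa$. By absoluteness, the sequence of codes shows that $W\models\cov(I)\leq\mu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{far}]
Let $\alpha$ stand for $n+1$, $\omega$ or $\omega_1$. Suppose that $T$ proves the sentence $\varphi$ asserting $\fc<\cov(I)^{+\alpha}$. Argue in $T$ and put $\kappa=\aleph_{1+\alpha}$. We claim that $\non(I)\leq\kappa^*$.

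Suppose not. Then $\fc\geq\non(I)>\kappa$ and $\non_{\aleph_1}(I)>\kappa^*$, so Lemma~\ref{model} applies with $\mu=\aleph_1$ and any set of $\kappa$ reals. For the resulting model $W$,
\[\kappa\leq\fc^W<\bigl(\cov(I)^{+\alpha}\bigr)^W\leq\aleph_1^{+\alpha}=\kappa.\]
The last inequality holds because $\cov(I)^W\leq\aleph_1$, every cardinal of $V$ is a cardinal of $W$, and $\alpha^W\leq\alpha$. This contradiction proves the claim.

In the three cases $\kappa^*$ is $\aleph_{n+2}$, $\aleph_\omega^*$ and $\aleph_{\omega_1}^*<\aleph_{\omega_4}$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Assume (1) and argue in $T$. Let $\mu$ be uncountable and $\kappa=\non_\mu(J)$. We may assume $\kappa\neq\infty$. Fix a set $X$ of size $\kappa$ which is not covered by $\mu$ sets in $J$. Since $J$ contains the singletons, $\mu<\kappa$.

If $\non_\mu(I)>\kappa^*$, Lemma~\ref{model} gives a model $W$ containing $X$ in which $\cov(J)\leq\cov(I)\leq\mu$. By absoluteness, the reals of $W$ are covered in $V$ by $\mu$ of the sets $J_y$. This contradicts the choice of $X$, so (2) holds.

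Conversely, assume (2) and argue in $T$. The cardinal $\mu=\cov(I)$ is uncountable, and $\non_\mu(I)=\infty$. Hence $\non_\mu(J)=\infty$, which says that $\cov(J)\leq\mu$.
\end{proof}

\subsection{The proof of Theorem \ref{hm}}

We recall a game from \cite[Section 3]{SZ}. Let $\alpha>0$ be a countable ordinal. The game has $\omega\cdot\alpha$ rounds. In a round of the form $\omega\cdot\gamma+n$, Adam plays countably many partial Borel functions, each of which predicts one specified coordinate of a point of $\R^{n+1}$ from the other $n$ coordinates. Eve must answer with a point of $\R^{n+1}$ for which none of the predictions is correct.

Call a set $A$ of sequences of answers \emph{positive} if every strategy for Adam admits a legal counterplay in $A$. Let $\non(\vec K^\alpha)$ be the least size of a positive set. The forcing part of \cite{SZ} establishes the following reduction.

\begin{fact}[{\cite[Sections 3 and 4]{SZ}}]
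If $I$ is an analytic ideal and $\mathrm{ZFC}\vdash\cov(I)\geq\min_n\hm_n$, then ZFC proves that $\non(I)\leq\non(\vec K^\alpha)$ for some countable $\alpha$.
\end{fact}

So the next lemma completes the proof of Theorem~\ref{hm}. As in \cite{SZ}, Eve's answers pair an increasing sequence of models with a decreasing sequence of cardinals. We use the characteristic functions of the models in place of the members of a scale, and this is what allows a product of only $\omega$ many cardinals. The count of characteristic functions below is a standard pcf argument.

\begin{lemma}
$\non(\vec K^\alpha)\leq\aleph_{\omega+1}$ for every countable $\alpha>0$.
\end{lemma}

\begin{proof}
Graphs of Borel functions are meager, so Eve always has a legal move, and the set of all sequences is positive. We may therefore assume $\fc>\aleph_\omega$ and fix a sequence $\vec r=\langle r_\xi:\xi<\aleph_\omega\rangle$ of distinct reals.

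Put $\lambda=\aleph_{\omega+1}$. By \cite[Chapter II]{S1} there are regular cardinals $\aleph_2<\kappa_0<\kappa_1<\dots<\aleph_\omega$ and a scale $\langle f_\gamma:\gamma<\lambda\rangle$, increasing and cofinal in $\prod_m\kappa_m$ under eventual domination $<^*$.

A \emph{tower} is a continuous increasing sequence $\langle N_i:i<\omega_2\rangle$ of elementary submodels of a large $H_\theta$, each of size $\aleph_2$, such that $\omega_2\subset N_0$, the scale belongs to $N_0$, and $\langle N_j:j\leq i\rangle\in N_{i+1}$ for all $i$. For a tower put
\[\chi_i(m)=\sup(N_i\cap\kappa_m),\qquad\chi(m)=\sup_{i<\omega_2}\chi_i(m).\]
For each $m$, the map $i\mapsto\chi_i(m)$ is continuous and strictly increasing. Let $H$ be the set of all functions $\chi$ obtained from towers.

We claim that $|H|\leq\lambda$. Suppose that the unions of two towers have the same supremum below $\lambda$, and let $\chi,\chi'$ be their functions. For each $i$ there is $\gamma\in N_{i+1}\cap\lambda$ with $\chi_i<^*f_\gamma$. The union of the second tower contains some $\gamma'\in(\gamma,\lambda)$, and $f_{\gamma'}<\chi'$ everywhere. So $\chi_i<^*\chi'$. A single threshold works for cofinally many $i$, whence $\chi\leq^*\chi'$. By symmetry, $\chi$ and $\chi'$ differ at only finitely many places. There are at most $\lambda$ suprema, and a function has only $\aleph_\omega$ finite modifications, so the claim follows. For every $\chi\in H$ and $m\in\omega$ fix a continuous increasing cofinal map $e^\chi_m:\omega_2\to\chi(m)$.

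Let $\rho=\omega\cdot\omega\cdot\alpha$. By Shelah's club guessing theorem, as quoted in \cite[Section 3]{SZ}, there are $\aleph_2$ subsets of $\omega_2$ of order type $\rho$ such that every club of $\omega_2$ includes one of them. Enumerate the points in successor positions of these sets. This gives a family $G$ of $\aleph_2$ functions $g:\rho\to\omega_2$ such that each value of $g$ exceeds the supremum of the earlier values, and every club includes the range of some $g\in G$.

For $\chi\in H$ and $g\in G$ define a sequence of answers $t$ as follows. In round $\beta=\omega\cdot\gamma+n$ put
\[t_\beta(k)=r_\xi,\quad\text{where }\xi=e^\chi_{n-k}\bigl(g(\omega\cdot\beta+k)\bigr),\qquad k\leq n.\]
There are at most $\lambda$ such sequences. We show that they form a positive set.

Let $\sigma$ be a strategy for Adam. Take a tower with $\sigma,\vec r\in N_0$ and $G\subset N_0$, and let $\chi$ be its function. For club many $i$ we have $\chi_i(m)=e^\chi_m(i)$ for all $m$. Choose $g\in G$ with range in this club, and let $t$ be defined from $\chi$ and $g$.

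Suppose that $t$ is a legal counterplay before round $\beta=\omega\cdot\gamma+n$. Let $f$ be one of the functions that $\sigma$ plays in this round, predicting the coordinate $k$. Put $i=g(\omega\cdot\beta+k)$, and let $j<i$ bound the earlier values of $g$. The sequences $t\restriction\beta$ and $t_\beta\restriction k$ are definable from $\langle N_l:l\leq j\rangle$ and parameters in $N_0$, so they belong to $N_i$. Hence Adam's move belongs to $N_i$. As the move is countable, $f\in N_i$.

The coordinates of $t_\beta$ after the $k$-th, if there are any, are reals $r_\zeta$ with $\zeta<\kappa_{n-k-1}$. Consider the set of all $\xi<\kappa_{n-k}$ such that $r_\xi$ is the value of $f$ at $t_\beta\restriction k$ followed by some $n-k$ reals of that kind. This set belongs to $N_i$ and has size less than $\kappa_{n-k}$. It is therefore bounded below $\chi_i(n-k)$. Since $t_\beta(k)=r_{\chi_i(n-k)}$, the function $f$ does not predict it correctly. Thus $t$ is legal in round $\beta$ as well.
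\end{proof}

\section{The example}

The construction combines the idea of \cite[Example 0.2]{Z1}, which settles the case $n=0$, with the two halves of Kuratowski's free set theorem \cite{K}.

Identify $\omega$ with $\omega\times2^{<\omega}$, and fix a recursive injection $b:\R^{<\omega}\to2^\omega$. For $y\in\R$ and $s\in\R^{<\omega}$ put
\[F(y,s)=\{k:\langle k,b(s)\restriction l\rangle\in y\text{ for infinitely many }l\}.\]
The function $F$ is Borel, and $F(\cdot,s)$ maps onto $\R$ for each $s$. By Solovay's almost disjoint coding, Martin's axiom implies that every partial function from $\R^{<\omega}$ to $\R$ of size less than $\fc$ is a restriction of some $F(y,\cdot)$.

Fix $n$. The ideal $I_n$ lives on the space $(\R^{n+1})^\omega$, which is recursively homeomorphic to $\R$. For a point $x$ of this space, $j\in\omega$ and $i\leq n$, let $s(x,j,i)$ list the entries of $x(0),\dots,x(j-1)$, followed by the entries of $x(j)$ other than the $i$-th. Let $I_n$ be $\sigma$-generated by the sets
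\[A_y=\{x:\exists j\ \exists i\leq n\ \ x(j)(i)=F(y,s(x,j,i))\},\qquad y\in\R.\]
These sets cover the space. They are meager, so the ideal is proper.

To prove $\fc\leq\cov(I_n)^{+n}$, let $Y\subset\R$ have infinite size $\mu$, where $\mu^{+(n+1)}\leq\fc$. Choose sets $Z_i\subset\R$ of size $\mu^{+(i+1)}$ for $i\leq n$. We construct the entries $x(j)(i)\in Z_i$ by upward recursion on $j$ and, for each $j$, by downward recursion on $i$. When $x(j)(i)$ is to be chosen, the undetermined entries of $s(x,j,i)$ range over $Z_0,\dots,Z_{i-1}$. So at most $\mu^{+i}$ reals can turn out to equal $F(y,s(x,j,i))$ with $y\in Y$. Choose $x(j)(i)$ different from all of them. The resulting point lies outside $\bigcup_{y\in Y}A_y$, as required.

For the consistency statement we use the forcing axiom $\mathrm{MA}^{1.5}_{<\fc}$ of Asper\'o and Mota \cite{AM}. It implies Martin's axiom. It also provides filters meeting fewer than $\fc$ dense sets in every \emph{finitely proper} poset $Q$ of size $\aleph_1$. Finite properness means that, given finitely many countable elementary submodels of a large $H_\theta$ containing $Q$, every condition lying in all of them has an extension generic for all of them.

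By \cite[Theorem 2.1]{AM}, over a model of GCH there is a proper $\aleph_2$-c.c.\ poset forcing $\mathrm{MA}^{1.5}_{<\fc}$ and $\fc=\aleph_{\omega+2}$. (The diamond principle assumed there follows from GCH at this cardinal.) Only an initial segment of GCH is needed, so the whole construction can be carried out by a small forcing, which preserves LC. Work in this model. By Theorem~\ref{main}, it is enough to show that every set $X\subset(\R^{n+1})^\omega$ of size $\aleph_{n+1}$ belongs to $I_n$. Choose a set $Z\subset\R$ of size $\aleph_{n+1}$ such that $X\subset(Z^{n+1})^\omega$.

First, we assign to each $t\in Z^{n+1}$ an index $i(t)\leq n$ and an ordinal $\gamma(t)<\omega_1$ so that
\begin{equation}\tag{$*$}
t\text{ is determined by }i(t),\ \gamma(t)\text{ and the entries }t(i),\ i\neq i(t).
\end{equation}
Identify $Z$ with $\omega_{n+1}$ and proceed by induction on $n$. For $n=0$ put $\gamma(t)=t(0)$. For $n>0$ fix injections $e_\beta:\beta+1\to\omega_n$ for $\beta<\omega_{n+1}$. Given $t$, delete the first occurrence of its largest entry $\beta$, and apply $e_\beta$ to the remaining entries. This gives a tuple $t'\in(\omega_n)^n$. Let $\gamma(t)=\gamma(t')$, and let $i(t)$ be the position of $t$ corresponding to the position $i(t')$ of $t'$.

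The entries $t(i)$, $i\neq i(t)$, reveal $\beta$ and the position of its first occurrence. Together with $i(t)$ they therefore reveal $i(t')$ and all the other entries of $t'$. The induction hypothesis recovers $t'$, and hence $t$. This proves $(*)$.

Second, we find a club $C\subset\omega_1$ such that
\begin{equation}\tag{$**$}
\forall x\in X\ \exists j\quad\gamma(x(j+1))<\min\bigl(C\setminus(\gamma(x(j))+1)\bigr).
\end{equation}
We use a form of Baumgartner's poset. A condition in $Q$ is a pair $\langle v,u\rangle$, where $v\subset\omega_1$ is finite and $u$ is a finite set of intervals $(\beta,\gamma]$, $\beta<\gamma<\omega_1$, each disjoint from $v$. The order is reverse inclusion in both coordinates.

The poset $Q$ is finitely proper. Given finitely many models and a condition lying in all of them, add the ordinal $N\cap\omega_1$ to $v$ for each of the models $N$. In any further extension $q$, every interval either belongs to $N$ or lies above $N\cap\omega_1$. So the part of $q$ lying in $N$ is a condition in $N$, and all its extensions in $N$ are compatible with $q$. This gives genericity for $N$.

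For each $\beta<\omega_1$, the conditions with $v\not\subset\beta$ are dense. Now let $x\in X$ and write $\gamma_j=\gamma(x(j))$. If these ordinals are not strictly increasing, then $(**)$ holds for $x$ with any club. If they are, the intervals $(\gamma_j,\gamma_{j+1}]$ are pairwise disjoint, so the conditions in which $u$ contains one of them are dense. Take a filter meeting all these dense sets, and let $C$ be the complement of the union of the intervals occurring in it. The intervals are open, so $C$ is closed. It includes every $v$ occurring in the filter, so it is unbounded. By construction it satisfies $(**)$.

Finally, let $x\in X$, take $j$ as in $(**)$, and put $i=i(x(j+1))$. The sequence $s=s(x,j+1,i)$ determines $x(j)$, and so it confines $\gamma(x(j+1))$ to a countable set. By $(*)$, the real $x(j+1)(i)$ then belongs to a countable set which depends only on $s$ and $i$. There are finitely many choices of $i$. Thus there are functions $h_l:Z^{<\omega}\to\R$, $l\in\omega$, such that every $x\in X$ satisfies
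\[x(j+1)(i)=h_l(s(x,j+1,i))\]
for some $j$, $i$ and $l$. By Martin's axiom each $h_l$ is a restriction of some $F(y_l,\cdot)$. Hence $X\subset\bigcup_lA_{y_l}\in I_n$, and Example~\ref{ex} is proved.

The same model shows that the bound in Theorem~\ref{far}(1) can be attained. On the product of the spaces above, let $I_\omega$ be $\sigma$-generated by the sets $\{z:z(n)\in A\}$, where $n\in\omega$ and $A$ is a generator of $I_n$. Then $\cov(I_\omega)=\min_n\cov(I_n)$, so ZFC proves $\fc<\cov(I_\omega)^{+\omega}$. In the model every set of size less than $\aleph_\omega$ belongs to $I_\omega$, and hence so does every set of size $\aleph_\omega$. By properness, $\aleph_\omega^*$ keeps its ground model value $\aleph_{\omega+1}$. Therefore $\non(I_\omega)=\aleph_{\omega+1}=\aleph_\omega^*$.

\end{document}
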